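\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Failure of BCP in step 3 and higher]{A short proof of the failure of the Besicovitch covering property in Carnot groups of step 3 and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 49Q15, 43A80}


\begin{abstract}
We give a short self-contained proof of a theorem of Le Donne and Rigot: in a Carnot group of step at least 3, the Besicovitch Covering Property (BCP) fails for the homogeneous quasi-distances whose unit ball is defined by a sum of powers, for instance when it is a Euclidean ball. The proof consists in maximizing a product of two coordinates over half of the unit ball of a three-dimensional subgroup. It does not depend on the shape of the ball, and shows in fact that no homogeneous quasi-distance on such a group, continuous or not, satisfies BCP.
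\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The covering theorem of Besicovitch (\cite{B1}, \cite{B2}) underlies the differentiation of arbitrary Radon measures in Euclidean spaces. Whether its conclusion, the Besicovitch Covering Property (BCP), survives in a Carnot group depends on both the group and the distance. In the Heisenberg groups it fails for the Kor\'anyi and Carnot-Carath\'eodory distances (\cite{KR}, \cite{SW}, \cite{Rigot}), but it holds for homogeneous distances with a Euclidean unit ball (\cite{LR-Heis}). Le Donne and Rigot showed in \cite{LR-Remarks} that this positive result has no counterpart in step 3 and higher. The purpose of this note is to give a direct proof of their theorem, Theorem~\ref{thm:main} below.

We begin with the definitions. A quasi-distance on a set $E$ is a symmetric function $d:E\times E\to[0,+\infty)$ that vanishes exactly on the diagonal and satisfies $d(p,q)\leq C(d(p,p')+d(p',q))$ for some constant $C\geq 1$ and all $p,p',q\in E$. Balls are the sets $B_d(p,r):=\{q\in E;\; d(p,q)\leq r\}$ with $r>0$.

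\begin{definition}[Besicovitch Covering Property] \label{def:bcp}
The space $(E,d)$ satisfies BCP if there is $N\in\N$ with the following property. Whenever $A\subset E$ is bounded and $\mathcal B$ is a family of balls containing a ball centered at each point of $A$, some at most countable subfamily of $\mathcal B$ covers $A$ and covers no point of $E$ more than $N$ times.
\end{definition}

Let $G$ be a Carnot group of step $s$. Thus $G$ is a connected, simply connected Lie group with Lie algebra $\mathfrak g=V_1\oplus\cdots\oplus V_s$, where $V_s\neq\{0\}$ and $[V_1,V_j]=V_{j+1}$ for $1\leq j\leq s$, with $V_{s+1}:=\{0\}$. We choose a basis in each layer and identify $G$ with $\mathfrak g\simeq\R^n$ through the exponential map, so that the identity is $0$ and $p^{-1}=-p$. We write $p=(x_1,\dots,x_n)=(\overline x_1,\dots,\overline x_s)$, where $\overline x_j$ collects the coordinates along $V_j$. The dilations $\delta_\lambda(p):=(\lambda\overline x_1,\dots,\lambda^s\overline x_s)$, $\lambda>0$, are automorphisms of $G$. A quasi-distance $d$ on $G$ is \textit{homogeneous} if it is left-invariant and $d(\delta_\lambda(p),\delta_\lambda(q))=\lambda\, d(p,q)$ for all $p,q\in G$ and $\lambda>0$.

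Given positive numbers $c_i$ and $\gamma_i$, consider one of the sets
\begin{align}
K&:=\{p\in G;\; c_1|x_1|^{\gamma_1}+\cdots+c_n|x_n|^{\gamma_n}\leq 1\}, \label{e:K1}\\
K&:=\{p\in G;\; c_1\|\overline x_1\|^{\gamma_1}+\cdots+c_s\|\overline x_s\|^{\gamma_s}\leq 1\}, \label{e:K2}
\end{align}
where $\|\cdot\|$ is the Euclidean norm. In both cases $K$ is the unit ball $B_d(0,1)$ of the homogeneous quasi-distance
\begin{equation} \label{e:d}
d(p,q):=\inf\{\lambda>0;\; \delta_{1/\lambda}(p^{-1}\cdot q)\in K\}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.6]{LR-Remarks}}] \label{thm:main}
Let $G$ be a Carnot group of step $s\geq 3$, let $K$ be as in \eqref{e:K1} or \eqref{e:K2}, and let $d$ be given by \eqref{e:d}. Then $(G,d)$ does not satisfy BCP.
\end{theorem}

Hebisch and Sikora \cite{HS} proved that $d$ is a distance when $K$ is a small enough Euclidean ball centered at $0$. These distances are a special case.

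\begin{corollary}[\cite{LR-Remarks}] \label{cor:main}
In step at least 3, BCP fails for every homogeneous distance for which $B_d(0,1)$ is a Euclidean ball centered at $0$.
\end{corollary}

We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{LR-Remarks} first constructs families of balls in a plane, to show that BCP forces the exponents of the first layer to be at least $s$. It then passes by a submetry to a quotient of step 2 and applies a criterion for the Heisenberg group, \cite[Theorem~6.1]{LR-Heis}. Later, Le Donne and Rigot proved that a graded group carries a continuous homogeneous quasi-distance with BCP if and only if any two different layers commute \cite[Theorem~1.2]{LR-Graded}, which contains Theorem~\ref{thm:main}. For the negative direction they reduce, again using submetries, to Heisenberg groups with non-standard dilations, and treat these groups by a separate argument.

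Our proof (see Section~\ref{section:proof}) takes two ideas from these works. One is to look at a Heisenberg group with non-standard dilations, as in \cite{LR-Graded}; here it is simply a subgroup of $G$. The other is to add balls one at a time at widely separated scales, as in \cite[Section~6]{LR-Heis} and \cite[Section~3]{LR-Remarks}; see also \cite{GR} and \cite{D} for related results. The difficulty in such a construction is to find the center of the next ball. The new observation is that one can always take it close to a single point, namely a maximum point of a fixed quadratic monomial on half of the unit ball. One first-order expansion then replaces the study of the unit sphere, and no quotient, distinction of cases or result on BCP from the literature is needed.

The same argument gives the negative direction of \cite[Theorem~1.2]{LR-Graded} without the assumption of continuity, which to our knowledge had not been removed before. We explain this in Section~\ref{section:graded}, which is not needed for Theorem~\ref{thm:main}.

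\section{Besicovitch sets and a Heisenberg subgroup} \label{section:prelim}

In this section and the next, $G$, $K$ and $d$ are as in Theorem~\ref{thm:main}. We use the standard obstruction to BCP, families of Besicovitch balls, and describe these families by their centers.

\begin{definition}[Besicovitch set]
A finite set $P\subset G\setminus\{0\}$ is a \textit{Besicovitch set} if $d(p,p')>\max(d(0,p),d(0,p'))$ for all distinct $p,p'\in P$.
\end{definition}

For such a set, each ball $B_d(p,d(0,p))$, $p\in P$, contains $0$ and meets $P$ only at its center. All of these balls are therefore needed to cover $P$, and BCP with constant $N$ implies $\card P\leq N$. So it is enough to construct arbitrarily large Besicovitch sets. Note that dilations map Besicovitch sets to Besicovitch sets.

Since $[V_1,V_{s-1}]=V_s\neq\{0\}$, we can pick $X\in V_1$ and $Y\in V_{s-1}$ with $Z:=[X,Y]\neq 0$. These three vectors lie in different layers, and $Z\in V_s$ is central. Hence $H:=\exp(\Span(X,Y,Z))$ is a subgroup of $G$, which we identify with $\R^3$ by writing $(x,y,z)$ for $\exp(xX+yY+zZ)$. By the Baker-Campbell-Hausdorff formula and the definition of the dilations,
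\begin{align}
(x,y,z)\cdot(x',y',z')&=\left(x+x',\;y+y',\;z+z'+\tfrac12(xy'-x'y)\right), \label{e:law}\\
\delta_\lambda(x,y,z)&=(\lambda x,\;\lambda^{s-1}y,\;\lambda^s z). \label{e:dil}
\end{align}
Topological notions in $H$ refer to the usual topology of $\R^3$.

\section{Proof of Theorem~\ref{thm:main}} \label{section:proof}

Set
$$S:=\{(x,y,z)\in H\cap K;\; x>0\},\qquad f(x,y,z):=-yz,\qquad M:=\sup_S f.$$
The set $S$ is bounded in $\R^3$ and contains $\delta_\lambda(1,1,-1)$ for small $\lambda$, so $0<M<+\infty$. The open subset
$$U:=\{(x,y,z)\in H;\; x\neq 0,\ f(x,y,z)>M\}$$
of $H$ does not meet $K$. Indeed, $K=-K$, so if $u\in U\cap K$ then $u$ or $-u$ lies in $S$, whereas $f(u)=f(-u)>M$.

\begin{lemma} \label{lem:key}
For every finite set $P\subset S$ there are $\eps\in(0,1)$ and $q\in S$ such that $d(\delta_\eps(p),q)>1$ for all $p\in P$.
\end{lemma}

\begin{proof}
By compactness, the closure of $S$ contains a point $q_0=(x_0,y_0,z_0)$ with $f(q_0)=M$. Since $M>0$, we have $y_0\neq 0$. Let $p=(x,y,z)\in P$. By \eqref{e:law} and \eqref{e:dil},
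\begin{equation} \label{e:product}
\delta_\eps(p)^{-1}\cdot q_0=\left(x_0-\eps x,\;\; y_0-\eps^{s-1}y,\;\; z_0-\tfrac12\eps xy_0+\tfrac12\eps^{s-1}x_0y-\eps^s z\right).
\end{equation}
As $s-1\geq 2$, it follows that, when $\eps\to0$,
\begin{equation} \label{e:expansion}
f(\delta_\eps(p)^{-1}\cdot q_0)=M+\tfrac12\,\eps\,x\,y_0^2+O(\eps^2).
\end{equation}
Here $x>0$. Thus \eqref{e:expansion} exceeds $M$ for all small $\eps>0$, and the first coordinate in \eqref{e:product} vanishes for at most one value of $\eps$. Since $P$ is finite, we can fix $\eps\in(0,1)$ such that $\delta_\eps(p)^{-1}\cdot q_0\in U$ for all $p\in P$.

Since $U$ is open, this remains true when $q_0$ is replaced by a point $q\in S$ close enough to $q_0$. Then $\delta_\eps(p)^{-1}\cdot q\notin K$, that is, $d(\delta_\eps(p),q)>1$, for all $p\in P$.
\end{proof}

Now let $P\subset S$ be a Besicovitch set, for instance a single point, and take $\eps$ and $q$ from Lemma~\ref{lem:key}. Then $\delta_\eps(P)$ is a Besicovitch set contained in $S$, and for every $p\in P$,
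$$d(\delta_\eps(p),q)>1\geq\max\big(d(0,\delta_\eps(p)),\,d(0,q)\big).$$
Hence $\delta_\eps(P)\cup\{q\}$ is a Besicovitch set contained in $S$, with one more element than $P$. By induction there are Besicovitch sets of every positive cardinality, and BCP fails. \qed

\begin{remark}
For $s=2$ the expansion \eqref{e:expansion} would contain the additional term $\eps y(z_0-x_0y_0/2)$, whose sign is not controlled. This is where the argument breaks down in step 2, as it must by \cite{LR-Heis}.
\end{remark}

\section{Arbitrary quasi-distances and graded groups} \label{section:graded}

A graded group is a connected, simply connected Lie group with a decomposition $\mathfrak g=\bigoplus_{t>0}V_t$ of its Lie algebra such that $[V_a,V_b]\subset V_{a+b}$ for all real $a,b>0$. The dilation $\delta_\lambda$ acts on $V_t$ as multiplication by $\lambda^t$, and homogeneous quasi-distances are defined as before. The next theorem applies in particular to all Carnot groups of step 3 and higher. For continuous $d$ it is due to Le Donne and Rigot \cite{LR-Graded}.

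\begin{theorem} \label{thm:graded}
Let $G$ be a graded group in which $[V_a,V_b]\neq\{0\}$ for some $a\neq b$. Then no homogeneous quasi-distance $d$ on $G$ satisfies BCP.
\end{theorem}

\begin{proof}
Among the pairs $a<b$ with $[V_a,V_b]\neq\{0\}$, choose one with $a+b$ maximal. Pick $X\in V_a$ and $Y\in V_b$ with $Z:=[X,Y]\neq0$. By maximality, $Z\in V_{a+b}$ commutes with $X$ and $Y$. So we again obtain a subgroup $H$ with the law \eqref{e:law}, and now $\delta_\lambda(x,y,z)=(\lambda^ax,\lambda^by,\lambda^{a+b}z)$.

Let $K:=B_d(0,1)$. Symmetry and left-invariance of $d$ give $K=-K$. Moreover $H\cap K$ is bounded in $\R^3$. This is known \cite[Proposition~2.26]{LR-Graded}, and we include the argument. The identity
$$(x,y,z)=(x,0,0)\cdot(0,y,0)\cdot(0,0,z-xy/2),$$
homogeneity and the quasi-triangle inequality show that $d(0,p)\to0$ as $p\to0$ in $\R^3$. If $H\cap K$ were unbounded, we could find $p_k\in H\cap K$ and $\lambda_k\to0$ such that the points $u_k:=\delta_{\lambda_k}(p_k)$ have Euclidean norm 1 and converge to some $u\neq0$. This would give $0<d(0,u)\leq C(\lambda_k+d(0,u_k^{-1}\cdot u))\to0$, which is absurd.

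Besides $K=B_d(0,1)$, these are the only two properties of $K$ used in Section~\ref{section:proof}. In the proof of Lemma~\ref{lem:key}, the powers $\eps$, $\eps^{s-1}$, $\eps^s$ in \eqref{e:product} become $\eps^a$, $\eps^b$, $\eps^{a+b}$, and \eqref{e:expansion} becomes
$$f(\delta_\eps(p)^{-1}\cdot q_0)=M+\tfrac12\,\eps^a\,x\,y_0^2+O(\eps^b).$$
Since $a<b$, this exceeds $M$ for all small $\eps>0$. The rest of the proof is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} A.~S. Besicovitch, \emph{A general form of the covering principle and relative differentiation of additive functions}, Proc. Cambridge Philos. Soc. \textbf{41} (1945), 103--110.

\bibitem{B2} A.~S. Besicovitch, \emph{A general form of the covering principle and relative differentiation of additive functions. II}, Proc. Cambridge Philos. Soc. \textbf{42} (1946), 1--10.

\bibitem{D} N.~Dobronravov, \emph{Besicovitch's covering theorem in the parabolic metric}, preprint (2026), arXiv:2609.15560.

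\bibitem{GR} S.~Golo and S.~Rigot, \emph{The Besicovitch covering property in the Heisenberg group revisited}, arXiv:1803.04502.

\bibitem{HS} W.~Hebisch and A.~Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

\bibitem{KR} A.~Kor\'anyi and H.~M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. \textbf{111} (1995), 1--87.

\bibitem{LR-Remarks} E.~Le Donne and S.~Rigot, \emph{Remarks about the Besicovitch Covering Property in Carnot groups of step 3 and higher}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2003--2013; arXiv:1503.09034.

\bibitem{LR-Heis} E.~Le Donne and S.~Rigot, \emph{Besicovitch covering property for homogeneous distances on the Heisenberg groups}, J. Eur. Math. Soc. \textbf{19} (2017), 1589--1617; arXiv:1406.1484.

\bibitem{LR-Graded} E.~Le Donne and S.~Rigot, \emph{Besicovitch Covering Property on graded groups and applications to measure differentiation}, J. Reine Angew. Math. \textbf{750} (2019), 241--297; arXiv:1512.04936.

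\bibitem{Rigot} S.~Rigot, \emph{Counter example to the Besicovitch covering property for some Carnot groups equipped with their Carnot-Carath\'eodory metric}, Math. Z. \textbf{248} (2004), 827--848.

\bibitem{SW} E.~Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\end{thebibliography}

\end{document}
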